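\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\def\Z{{\mathbb Z}}

\title{A determinant proof of Baader's theorem on the stable 4-genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We prove Baader's criterion for the stable topological 4-genus of a knot to be maximal by making one $2 \times 2$ determinant vanish.
\end{abstract}

\maketitle

\section{Introduction}

For a knot $K \subset S^3$, write $g(K)$ for the genus, $\sigma(K)$ for the signature, and $g_4(K)$ for the least genus of an oriented locally flat surface that $K$ bounds in the 4-ball. We take two facts about $g_4$ from the literature. The first is the inequality $|\sigma(K)| \leq 2g_4(K)$ of Kauffman and Taylor~\cite{KT}. The second is Freedman's theorem that $g_4(K)=0$ whenever the Alexander polynomial $\Delta_K$ equals~$1$ (\cite{F}, \cite[Theorem~11.7B]{FQ}). Let $K^n$ be the connected sum of $n$ copies of $K$. The sequence $g_4(K^n)$ is subadditive, and Livingston's stable 4-genus~\cite{Li} is
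$$\widehat{g}_4(K)=\lim_{n \to \infty} \frac{g_4(K^n)}{n}=\inf_{n \geq 1} \frac{g_4(K^n)}{n}.$$
This note gives a short proof of the following result.

\begin{theorem}[Baader~\cite{Ba}] Suppose that some minimal genus Seifert surface $\Sigma$ of a knot $K$ contains an embedded annulus of framing $+1$ or $-1$. Then $\widehat{g}_4(K)=g(K)$ if and only if $|\sigma(K)|=2g(K)$.
\end{theorem}

Combined with Lagrange's four-square theorem, the proof also yields a uniform gap.

\begin{corollary} For every knot $K$ as in Theorem~1, the difference $g(K)-\widehat{g}_4(K)$ is zero or at least $\frac16$.
\end{corollary}

One direction of Theorem~1 is immediate. Since the signature is additive, the Kauffman--Taylor inequality for $K^n$ gives
$$|\sigma(K)| \leq 2\widehat{g}_4(K) \leq 2g(K).$$

For the other direction we keep two ideas from~\cite{Ba}. One is to look in a boundary connected sum of copies of $\Sigma$ for a one-holed torus that can be exchanged for a Freedman disc. The other is to use spare summands to alter framings. Baader first realises all integers as framings of embedded annuli. He then brings the Seifert matrix of a torus to the form
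$\left(\begin{smallmatrix} 0 & \pm 1 \\ 0 & 0 \end{smallmatrix}\right)$
by three changes of framing and a change of basis. Feller and Lewark~\cite[Section~2.6]{FL} turn this argument into algebra and extend it to links, under a weaker hypothesis. They too begin by determining the set of all framings. Closest to the present note are two special cases treated by Baader and Lewark~\cite[Section~3]{BL}: genus one, and surfaces with annuli of both framings $+1$ and $-1$. There they obtain the larger gaps $\frac13$ and $\frac12$. They modify both basis vectors to reach the form
$\left(\begin{smallmatrix} 0 & 1 \\ 0 & * \end{smallmatrix}\right)$,
and get the torus from the surjection of the mapping class group onto the symplectic group.

Our observation is that no normal form is needed. The boundary of a one-holed torus has Alexander polynomial~$1$ as soon as its Seifert matrix is singular. If one diagonal entry is~$1$, then the determinant is the other diagonal entry minus the product of the off-diagonal ones. So we leave the given annulus alone and change a single entry, once. No matrix entry has to be made zero, and we need neither an embedded annulus of negative framing nor the mapping class group.

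\section{Finding a torus with singular Seifert matrix}

Homology is taken with integer coefficients. The Seifert form of a Seifert surface is $V(x,y)=\operatorname{lk}(x,y^+)$, where $y^+$ is the positive push-off of~$y$. An annulus whose core has class $a$ has framing $V(a,a)$. When the boundary of the surface is a knot, the intersection form $x \cdot y=V(x,y)-V(y,x)$ is unimodular. Hence $V+V^T$, whose signature is that of the knot, has odd determinant and is non-degenerate.

If $T \subset S^3$ is a one-holed torus with Seifert matrix $M=(m_{ij})$, then $m_{12}-m_{21}=\pm 1$, and expanding $\det(t^{1/2}M-t^{-1/2}M^T)$ gives the familiar formula
\begin{equation}\label{alex}
\Delta_{\partial T}(t)=1+(t-2+t^{-1})\det M.
\end{equation}

We pass from homology classes to tori by a standard fact about surfaces. For completeness we prove it, by the classical device of pushing double points off the end of an arc.

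\begin{lemma} Let $F$ be a compact connected oriented surface, and let $a,z \in H_1(F)$ satisfy $a \cdot z=1$, where $a$ is the class of a simple closed curve $\alpha$ in the interior of $F$. Then $a,z$ is a basis of $H_1(T)$ for some one-holed torus $T$ in the interior of $F$.
\end{lemma}

\begin{proof} Cut $F$ along $\alpha$ and collapse the two new boundary circles to points $p,q$. The resulting surface $F'$ satisfies
$$H_1(F)/\Z a \cong H_1(F,\alpha) \cong H_1(F',\{p,q\}).$$
Since $a \cdot z=1$, the surface $F'$ is connected and the image of $z$ has boundary $\pm(q-p)$. This image is therefore represented by a path joining $p$ and $q$, which we put in general position. At the first double point met when travelling from $q$, slide the crossing strand along the path and over~$q$. This removes one double point and creates none. Repeating, we get an embedded arc. It closes up in $F$ to a simple closed curve $\beta$ that crosses $\alpha$ once and has class in $z+\Z a$. Let $T$ be a regular neighbourhood of $\alpha \cup \beta$.
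\end{proof}

Let $\Sigma^n$ be the boundary connected sum of $n$ copies of $\Sigma$ lying in disjoint balls. It is a Seifert surface of genus $ng(K)$ for $K^n$. Its Seifert form, which we also call $V$, is the orthogonal sum of the forms of the copies.

\begin{proof}[Proof of Theorem~1]
It remains to show that $|\sigma(K)|<2g(K)$ implies $\widehat{g}_4(K)<g(K)$. Let $a \in H_1(\Sigma)$ be the class of the core of the annulus. Mirroring reverses framings and preserves $g$, $\widehat{g}_4$ and $|\sigma|$, so we may suppose $V(a,a)=1$. In particular $a$ is primitive, so there is $b \in H_1(\Sigma)$ with $a \cdot b=1$. Put
$$d=V(b,b)-V(a,b)V(b,a).$$
The form $V+V^T$ is non-degenerate of rank $2g(K)>|\sigma(K)|$, hence indefinite. So there is $c \in H_1(\Sigma)$ with $V(c,c)=-m<0$. Choose an integer $s \geq 0$ with $r=sm-d \geq 0$, set $N=1+r+s$, and let
$$z=(b,\underbrace{a,\dots,a}_{r},\underbrace{c,\dots,c}_{s}) \in H_1(\Sigma)^{N}=H_1(\Sigma^N).$$
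Regard $a$ as the class $(a,0,\dots,0)$ in the first summand. Then $a \cdot z=1$, and Lemma~1 provides a one-holed torus $T \subset \Sigma^N$ whose Seifert matrix in the basis $a,z$ is
$$M=\begin{pmatrix}
1 & V(a,b) \\
V(b,a) & V(b,b)+r-sm
\end{pmatrix}.$$
We have $\det M=d+r-sm=0$, so $\Delta_{\partial T}=1$ by~\eqref{alex}.

By Freedman's theorem, $\partial T$ bounds a locally flat disc in the 4-ball. Remove the interior of $T$ from $\Sigma^N$. Push what remains into a collar of $S^3$, so that $K^N$ stays on the outer sphere and $\partial T$ lands on the inner one. Capping off with the disc in the inner ball gives a locally flat surface of genus $Ng(K)-1$ bounded by $K^N$. Thus
\[
\widehat{g}_4(K) \leq \frac{g_4(K^N)}{N} \leq g(K)-\frac{1}{N}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~1]
If the difference is not zero, then $|\sigma(K)|<2g(K)$, and we may take $a,b,c,d,m$ as above. By Lagrange's theorem, the non-negative integer $md^2-d$ is a sum $k_1^2+k_2^2+k_3^2+k_4^2$ of four integer squares. The class
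$$z=(b,\,k_1a,\,k_2a,\,k_3a,\,k_4a,\,dc) \in H_1(\Sigma^6)$$
has $V(z,z)=V(b,b)-d$, so it gives the same matrix $M$. The preceding proof therefore applies with $N=6$.
\end{proof}

\end{document}
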